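\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage[a4paper,margin=3.2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\br}{\mathrm{br}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Petal diagrams from zigzag paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short geometric proof that the torus knot $T_{r,s}$ with $1<r<s$ has petal number at most $2s-2\lfloor\frac sr\rfloor+1$. This bound was conjectured by Kim, No and Yoo, and proved by Nie and by Lee and Lee through computations in braid groups. We replace those computations by one linear interpolation between a line segment and a zigzag path in the plane.
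\end{abstract}

\section{Introduction}

Adams et al.\ \cite{Adams} showed that every knot can be drawn as a rose: the projection has just one singular point, every strand through that point joins two opposite ends, and none of the loops encloses another. Such a projection is called a petal diagram. The least number of loops in a petal diagram of a knot $K$ is its petal number $p(K)$.

For torus knots $T_{r,s}$, the first upper bounds \cite[Theorem 4.15]{Adams} covered the case $s\equiv\pm1\pmod r$, and Lee and Jin \cite{LJ} treated $s=r+2$. Kim, No and Yoo \cite{KNY} obtained the bound below for $s\equiv\pm1\pmod r$ and conjectured it in general. Two independent proofs are known. Nie \cite[Theorem 1.2]{Nie} conjugates the torus braid, rewrites it through a chain of identities among simple braids, destabilizes it, and applies a petal construction for braids of a special form. Lee and Lee \cite[Theorem A]{LL} combine petal grid diagrams with a different calculation in the braid group. Our purpose is to give a simpler proof.

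\begin{theorem}\label{main}
If $r$ and $s$ are coprime integers with $1<r<s$, then
\[p(T_{r,s})\le 2s-2\left\lfloor\frac sr\right\rfloor+1.\]
\end{theorem}

The proof uses no braids and no grid diagrams. In Section~\ref{sec:paths}, we attach a knot to a path in the $uv$-plane that avoids the integer lattice. The segment from $(0,0)$ to $(s,r)$ gives $T_{r,s}$. In Section~\ref{sec:proof}, we slide this segment, without crossing a lattice point, onto a zigzag on which $\sin2\pi v=-\sin2\pi u$. This identity says that the knot projects to a rose.

Several ingredients are borrowed. Recording a knot by a path in the punctured plane comes from the theory of $(1,1)$-knots; see Fr\'ias \cite{Frias}, and Cho and McCullough \cite{CM} for a related description. Producing petals by turning steadily about an axis is the idea behind the algorithm of \cite[Section 2]{Adams}. The zigzag follows the classical cutting sequence of the segment, and integer parts of the same kind occur in the braid words of \cite{LL}. What we add is the observation that the zigzag puts the knot directly in petal position.

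For completeness, we recall the consequence drawn in \cite{Nie}.

\begin{corollary}
For coprime $r,s>1$, we have $p(T_{r,s})=2s-1$ exactly when $r<s<2r$.
\end{corollary}

\begin{proof}
For coprime $1<a<b$, the superbridge index is $\mathrm{sb}(T_{a,b})=\min(2a,b)$ by \cite[Theorem B]{Kuiper}, and every nontrivial knot satisfies $p\ge2\,\mathrm{sb}-1$ by \cite[Theorem 2]{KNY}. Hence $p(T_{r,s})>2s-1$ if $s<r$, and $p(T_{r,s})\ge 2s-1$ if $r<s<2r$. Theorem~\ref{main} gives equality in the second case, and gives $p(T_{r,s})\le2s-3$ if $s>2r$.
\end{proof}

Nie derives Theorem~\ref{main} from the following result \cite[Theorem 1.1]{Nie}. We do not need it, but it too follows quickly from Lemma~\ref{rose}, as we show in Section~\ref{sec:braid}. Here $\br(\pi)$ is the positive braid with permutation $\pi$ in which any two strands cross at most once, and $\delta_n$ is this braid for the cycle $i\mapsto i+1\pmod n$.

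\begin{theorem}\label{braid}
Let $\pi_1,\pi_2\in S_n$. If $K$ is the closure of
\[\delta_n\,\br(\pi_1)^{-1}\,\br(\pi_1^{-1})^{-1}\,\br(\pi_2^{-1})\,\br(\pi_2),\]
then $p(K)\le2n+1$.
\end{theorem}

\section{Roses and paths}\label{sec:paths}

All curves are piecewise smooth. A point that oscillates along a slowly turning line draws a rose, and we record this fact first.

\begin{lemma}\label{rose}
Let $K\subset\R^3$ be a knot made of an arc $\alpha$ and a segment of the vertical axis, possibly a single point, joining the ends of $\alpha$. Suppose that the projection of $\alpha(t)$ to the horizontal plane is
\[a(t)\bigl(\cos\theta(t),\sin\theta(t)\bigr),\]
where $a$ and $\theta$ are continuous, $\theta$ is strictly monotone and changes by less than $\pi$ in total, and $a$ has exactly $2n$ interior zeros, changing sign at each. Then $p(K)\le2n+1$.
\end{lemma}

\begin{proof}
Let $t_0<\dots<t_{2n+1}$ be the zeros of $a$, including the two endpoints. Different values of $t$ give different lines through the origin, so the origin is the only multiple point. The intervals $[t_{j-1},t_j]$ give $2n+1$ loops. These lie in sectors that meet only at the origin, so they are not nested. Since the sign of $a$ alternates, the loops occur around the origin in the order $1,3,\dots,2n+1,2,4,\dots,2n$, and their ends occur in the order
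\[t_0,\ t_1,\ \dots,\ t_{2n},\qquad t_{2n+1},\ t_1,\ \dots,\ t_{2n}.\]
Thus each strand joins opposite ends, including the strand that joins $t_{2n+1}$ to $t_0$ by way of the vertical segment. No other strand meets this segment, so we can tilt it slightly along its two adjacent ends without changing the projection. The result is a petal diagram.
\end{proof}

Parametrize the unit sphere $S^3\subset\mathbb C^2$ by
\[P(u,v,\tau)=\bigl(e^{2\pi iu}\cos\tau,\ e^{2\pi iv}\sin\tau\bigr),\qquad 0\le\tau\le\tfrac\pi2 .\]
The point $P(u,v,\tau)$ determines $\tau$, and for $0<\tau<\frac\pi2$ it determines $(u,v)$ modulo $\Z^2$. Let $I$ be the arc $\{P(0,0,\tau):0\le\tau\le\frac\pi2\}$, which runs from $(1,0)$ to $(0,1)$.

\begin{definition}\label{def}
A piecewise linear path $\gamma=(u,v)\colon[0,\ell]\to\R^2$ is \emph{admissible} if
\[u(0),v(\ell)\in\Z,\qquad u'(0),v'(\ell)>0,\qquad \gamma(t)\notin\Z^2\ \text{ for }0<t<\ell.\]
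For such a path, $K(\gamma)$ is the union of $I$ and the arc
\[t\longmapsto P\bigl(u(t),v(t),\tau(t)\bigr),\qquad\text{where }\tau(t)=\frac{\pi t}{2\ell}.\]
\end{definition}

This arc is embedded because $\tau$ increases along it. By the first condition it has the same endpoints as $I$, by the second it is not tangent to $I$ there, and by the third it meets $I$ nowhere else. So $K(\gamma)$ is a knot, and if the paths $(1-\lambda)\gamma_0+\lambda\gamma_1$ are admissible for all $0\le\lambda\le1$, their knots form an isotopy from $K(\gamma_0)$ to $K(\gamma_1)$.

\begin{lemma}\label{segment}
Let $r,s$ be coprime positive integers. If an admissible path $\gamma$ runs along the segment from $(0,0)$ to $(s,r)$, then $K(\gamma)$ is the torus knot $T_{r,s}$.
\end{lemma}

\begin{proof}
The points $P(sx,rx,\tau)$ with $x\in\R/\Z$ and $0<\tau<\frac\pi2$ form an embedded open annulus $A$, whose middle circle $\tau=\frac\pi4$ is $T_{r,s}$. The knot $K(\gamma)$ lies in $A$ except for the two ends of $I$. Push it into $A$ by replacing $\tau$ with $(1-\mu)\tau+\mu\frac\pi4$ on both of its arcs, as $\mu$ goes from $0$ to $\frac12$. It becomes a simple closed curve going once around $A$, and is therefore isotopic to the middle circle.
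\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

Put $n=s-\lfloor s/r\rfloor$, $\ell=n+\frac12$ and $m_k=\lfloor rk/s\rfloor$. We must show that $p(T_{r,s})\le2n+1$. Since $r<s$, each difference $m_k-m_{k-1}$ is $0$ or $1$. Since also $r\nmid s$, we have $0<r\lfloor s/r\rfloor<s$, which gives
\begin{equation}\label{eq:n}
r-1<\frac{rn}{s}<r,\qquad\text{so that}\quad m_n=r-1.
\end{equation}

Define a continuous function $f$ on $[0,\ell]$ as follows; see Figure~\ref{fig}. It starts at $f(0)=\frac12$. It has slope $-1$ on $[k-\frac34,k-\frac14]$ for each $k\in\{1,\dots,n\}$ with $m_k=m_{k-1}$, and slope $1$ everywhere else. Then
\begin{equation}\label{eq:values}
f(k)=m_k+\tfrac12\quad(k=0,1,\dots,n),\qquad f(\ell)=r.
\end{equation}
On the rising pieces we have $f(t)-t\in\frac12+\Z$, as one sees at an integer $t$. On the falling pieces we have $f(t)+t\in\Z$, as one sees at the midpoint. In both cases,
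\begin{equation}\label{eq:sin}
\sin2\pi f(t)=-\sin2\pi t.
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.35]
\draw[gray!35] (0,0) grid (5,3);
\draw[thick,dashed] (0,0)--(5,3);
\draw[very thick,blue] (0,0.5)--(0.25,0.75)--(0.75,0.25)--(2.25,1.75)--(2.75,1.25)--(4.5,3);
\foreach \x in {0,...,5} \foreach \y in {0,...,3} \fill (\x,\y) circle (1.4pt);
\node[below left] at (0,0) {$(0,0)$};
\node[right] at (5,3) {$(s,r)$};
\node[above,blue] at (4.5,3) {$(\ell,r)$};
\node[below] at (4,0) {$n$};
\end{tikzpicture}
\caption{The segment $\gamma_0$ (dashed) and the zigzag $\gamma_1$ (solid) for $T_{3,5}$.}\label{fig}
\end{figure}

Let $\gamma_1(t)=(t,f(t))$. Let $\gamma_0(t)=(t,rt/s)$ for $0\le t\le n$, and let $\gamma_0$ continue linearly to $\gamma_0(\ell)=(s,r)$. We claim that $(u,v)=(1-\lambda)\gamma_0+\lambda\gamma_1$ is admissible for every $\lambda\in[0,1]$. We have $u(0)=0$, $v(\ell)=r$, $u'(0)=1$ and $v'(\ell)>0$, so only the lattice points need attention.
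\begin{itemize}
\item For $0<t\le n$ we have $u(t)=t$, so we need only consider integers $t=k$. As $0<k<s$, the number $rk/s$ is not an integer. By \eqref{eq:values}, both $rk/s$ and $f(k)$ lie strictly between $m_k$ and $m_k+1$, and hence so does $v(k)$.
\item For $n<t<\ell$, the second coordinates of both paths lie strictly between $r-1$ and $r$, by \eqref{eq:n} and \eqref{eq:values}. Hence so does $v(t)$.
\end{itemize}
This proves the claim. So $K(\gamma_1)$ is isotopic to $K(\gamma_0)$, which is $T_{r,s}$ by Lemma~\ref{segment}.

Finally, apply stereographic projection from the point $(-1,0)$, which is not on $K(\gamma_1)$:
\[(z,w)\longmapsto\frac{(\Im z,\ \Im w,\ \Re w)}{1+\Re z}.\]
The arc $I$ goes to a segment of the vertical axis. By \eqref{eq:sin}, the other arc of $K(\gamma_1)$ has horizontal projection
\[\frac{\sin2\pi t}{1+\cos2\pi t\,\cos\tau(t)}\,\bigl(\cos\tau(t),\,-\sin\tau(t)\bigr),\qquad 0\le t\le n+\tfrac12 .\]
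The denominator is positive, and the interior zeros of $\sin2\pi t$ are the $2n$ points $\frac12,1,\dots,n$, where it changes sign. Lemma~\ref{rose}, with $\theta=-\tau$, gives $p(T_{r,s})\le2n+1$. \qed

\begin{remark}
The proof also gives the heights of the strands. The arc $I$ occupies the heights $[0,1]$. The strand at $t=k$ has height $-\tan\frac{\tau(t)}2$. The strand at $t=k-\frac12$ has height $-\cot\frac{\tau(t)}2$ if $m_k=m_{k-1}$, and $\cot\frac{\tau(t)}2$ otherwise. For $T_{3,5}$, ranking the strands from the bottom and listing them along the knot from $I$ gives $(7,1,6,9,5,2,4,8,3)$.
\end{remark}

\section{Proof of Theorem~\ref{braid}}\label{sec:braid}

This section is independent of Section~\ref{sec:proof}; it applies the method of \cite[Section 2]{Adams} to a closed braid. As in \cite{Nie}, products are read from right to left, and $\br(\pi)$ takes position $i$ to position $\pi(i)$. We may assume that at each crossing of $\br(\pi)$ the overstrand is the one that enters at the larger position, since the other convention gives the mirror image, with the same petal number. In $\br(\pi)^{-1}$ the rule is reversed.

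The first two factors traversed form a pure braid, and so do the next two. Starting at position $1$, the knot therefore makes $n$ laps, and lap $k$ is at position $k$ at the start, after two factors, and after four factors. Two strands that cross within a factor exchange their order. It follows that the later lap passes over the earlier one in $\br(\pi_2)$, $\br(\pi_1)^{-1}$ and $\delta_n$, and passes under it in the two consecutive factors $\br(\pi_2^{-1})$ and $\br(\pi_1^{-1})^{-1}$.

Draw the closed braid around the origin of the $xy$-plane, with position $1$ innermost, so that these two factors lie in $y<0$ and the other three lie in $y>0$. The starting point borders the region containing the origin, so we can drag it to the origin within $y\ge0$ without creating crossings. Parametrize the diagram from there by $(x(t),y(t))$, $0\le t\le1$. Then $y$ has exactly $2n$ interior zeros and changes sign at each. At a crossing, the later passage is on top precisely when $y>0$. Hence the closed space curve
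\[\bigl(x(t),\ y(t),\ t\,y(t)\bigr)\]
has the same diagram, and so represents $K$. Its projection along the $x$-axis is $y(t)\,(1,t)$. Lemma~\ref{rose}, with this axis as the vertical one and $\theta(t)=\arctan t$, gives $p(K)\le2n+1$. \qed

\end{document}
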